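\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hilbert irreducibility along progressions]{On Hilbert irreducibility along progressions over varying number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(T,X)$ be an absolutely irreducible polynomial over a number field $k$, and let $t$ be an algebraic number of degree $d$ over $k$. We show that $f(t+i,X)$ is irreducible over $k(t)$ for most $i\leq n$ as soon as $n\geq cd^{\eps}$. The constant $c$ is effective and does not depend on $t$. Over an arbitrary number field containing $k(t)$, the same holds with a bound polynomial in the degree. In particular, Xarles's uniform boundedness theorem for powers in arithmetic progression holds with an effective polynomial bound for every exponent.
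\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $f\in k[T,X]$ be absolutely irreducible, with $\deg_Xf\geq2$. For a finite extension $K/k$ and an element $t\in K$, Hilbert's theorem says that the sequence
$$f(t+1,X),\quad f(t+2,X),\quad f(t+3,X),\quad\ldots$$
contains a polynomial that is irreducible over $K$. By adjoining roots to $K$ we can delay the first irreducible term as long as we like, but this raises the degree of $K$. One may ask whether the degree is the only obstacle.

\begin{prob}\label{P}
Bound the position of the first irreducible term effectively in terms of $f$ and $[K:\Q]$ alone.
\end{prob}

For fixed $K$ and $t$, effective bounds come from the work of D\`ebes \cite{Debes}, Schinzel-Zannier \cite{SZ}, Walkowiak \cite{Walkowiak} and others; see \cite{CDHNV}. They grow with the height of $f(t+T,X)$, hence with the height of $t$. Whether the height can be removed from such bounds is a question of Yasumoto (see \cite[\S2]{BPW}), also discussed by D\`ebes-Walkowiak \cite{DW}. Problem \ref{P} asks this for the translates of one polynomial, with the field allowed to vary.

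For $t=0$ and varying $K$, Dvornicich-Zannier \cite{DZ} showed that roots of the first $n$ terms generate a field of degree at least $\exp(cn/\log n)$ for large $n$.

When both $t$ and $K$ vary, one is looking for points of bounded degree on curves, and the usual tool is Faltings's theorem through Frey's gonality criterion \cite{Frey}. In this way Xarles \cite{Xarles} proved that a nonconstant arithmetic progression of $\ell$-th powers in a field of degree $D$ has at most $S(D,\ell)$ terms. His constant is not effective. He raised the question of explicit bounds, also for the values of a general polynomial, and suggested that $n$ terms of a progression should contain $O_{D,\ell}(n^{1-\eta})$ powers for some $\eta=\eta(D,\ell)>0$. For covers with many branch points, Kadets-Neftin \cite{KN} recently obtained finiteness results on reducible fibres over points of small degree.

Our main theorem solves Problem \ref{P} for every $f$.

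\begin{thm}\label{T1}
For every $\eps>0$ there are effectively computable constants $c>0$ and $0<\eta\leq1$, depending only on $k$, $f$ and $\eps$, with the following property. Let $K/k$ be a finite extension, let $t\in K$, and put $d=[k(t):k]$ and $e=[K:k(t)]$. Then for every $n\geq1$, the polynomial $f(t+i,X)$ is irreducible over $K$ of degree $\deg_Xf$ for all but at most
$$c\,e\,n\left(\frac{d^{\eps}}{n}\right)^{\eta}$$
of the integers $1\leq i\leq n$.
\end{thm}

So the first irreducible term occurs at a position $O(d^\eps)$ if $K=k(t)$, and at a position polynomial in $[K:\Q]$ in general. Neither the height of $t$ nor the discriminant of $K$ appears. We record one consequence of each case.

\begin{cor}\label{C1}
Let $g\in\Q[X]$ have degree at least $2$ and let $\eps>0$. There is an effective constant $c=c(g,\eps)$ such that, for every irreducible $P\in\Q[X]$, the polynomial $P(g(X)+i)$ is irreducible for some integer $1\leq i\leq c(\deg P)^{\eps}$.
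\end{cor}

\begin{cor}\label{C2}
Let $\ell\geq2$. There are effective constants $c,\eta>0$, depending only on $\ell$, such that any $n$ consecutive terms of a nonconstant arithmetic progression in a number field of degree $D$ include at most $cDn^{1-\eta}$ $\ell$-th powers. In particular one can take $S(D,\ell)\leq(cD)^{1/\eta}$.
\end{cor}

Adjoining roots shows that the bound in Problem \ref{P} must grow at least like $\log[K:\Q]$. We do not determine its true order.

\section{Preliminaries}

In each argument we fix a finite Galois extension $\Omega$ of $\Q$ over which all the given curves and points are defined. The letter $v$ denotes a place of $\Omega$, and $|\cdot|_v$ extends the usual real or $p$-adic absolute value. \emph{Sums $\sum_v$ always carry the weights $[\Omega_v:\Q_v]/[\Omega:\Q]$.} Thus $h(\tau)=\sum_v\log^+|\tau|_v$ is the absolute height. All implied constants are effective.

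Let $C$ be a smooth projective geometrically connected curve with jacobian $J$. A divisor $A$ of degree zero with real coefficients has a N\'eron function $\lambda_A$ on $C(\overline\Omega_v)$, unique up to a constant and linear in $A$, with $\lambda_{\operatorname{div}\phi}=-\log|\phi|_v$. If $x$ has coefficient $a_x$ in $A$ and $z$ is a chosen local parameter at $x$, then $\lambda_A(x)$ means the value of $\lambda_A+a_x\log|z|_v$ at $x$. For a second divisor $B=\sum b_yy$ of degree zero put $(A,B)_v=\sum b_y\lambda_A(y)$. The following can be found in Gross \cite{Gross}.

\begin{thm}[N\'eron]\label{Neron}
The symbol $(A,B)_v$ is symmetric, is invariant under isomorphisms, and satisfies the projection formula. At a place of good reduction it is the intersection number on the smooth model, provided the chosen parameters remain parameters modulo $v$. Moreover $-\sum_v(A,B)_v$ is the N\'eron-Tate pairing, which is positive definite on $J(\overline\Q)\otimes\R$.
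\end{thm}

The function $\lambda_A$ is harmonic off the support of $A$, and superharmonic at the points with positive coefficient. At a finite place this is meant on the Berkovich curve. We need two standard consequences; for finite $v$ see Rumely \cite{Rumely} or Thuillier \cite{Thuillier}.

\begin{lem}[Minimum principle]\label{Min}
\leavevmode
\begin{enumerate}
\item Let $U\subset C(\overline\Omega_v)$ be analytically isomorphic to an open disc, with coordinate $z$. Then $\lambda_A+\sum_{x\in U}a_x\log|z-z(x)|_v$ is harmonic on $U$. For finite $v$ it is constant.
\item Let $z$ be a nonconstant rational function and $\rho\in|\overline\Omega_v^\times|_v$. If all points with $a_x<0$ lie in $|z|_v<\rho$, then $\lambda_A$ has the same infimum on $|z|_v\geq\rho$ as on $|z|_v=\rho$.
\end{enumerate}
\end{lem}

Poisson's formula shows that a function $\psi$ harmonic on the closed complex unit disc satisfies
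\begin{equation}\label{Poisson}
|\psi(z)-\psi(0)|\leq\frac{2|z|}{1-|z|}\max_{|\zeta|=1}|\psi(\zeta)|.
\end{equation}

Now let $T:C\to\PP^1$ be a Galois cover with group $G$ of order $N$. Let $\tau\neq\infty$ be an unramified point with fibre $E$. We use $z=T-\tau$ as the local parameter at the points of $E$. Put $[x]=x-\frac1NE$. Its class in $J(\overline\Q)\otimes\R$ does not depend on $\tau$, and $\sum_{\gamma\in G}[\gamma x]$ has class zero. Write $\langle x,y\rangle$ for the N\'eron-Tate pairing of $[x]$ and $[y]$. For $x\neq y$, and for $x=y\in E$, put $g_v(x,y)=([x],[y])_v$. This is symmetric and $G$-invariant, and $\sum_vg_v(x,y)=-\langle x,y\rangle$. For $y\notin E$ the divisor $\sum_\gamma[\gamma y]$ is that of $1/z-1/z(y)$. Hence
\begin{equation}\label{orbit}
\sum_{\gamma\in G}g_v(x,\gamma y)=
\begin{cases}
0&\text{if }x\in E\text{ or }y\in E,\\
-\log|1/z(x)-1/z(y)|_v&\text{otherwise.}
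\end{cases}
\end{equation}

Numbers $0<r_v\leq1$, almost all equal to $1$, are called \emph{splitting radii} at $\tau$ if the preimage of $|z|_v<r_v$ is a disjoint union of discs $U_\xi$, $\xi\in E$, each mapped isomorphically by $z$. Let $R_v$ be the symmetric matrix $(g_v(\xi,\xi'))_{\xi,\xi'\in E}$. Its row sums vanish. The next lemma is a form of the monotonicity of Robin constants.

\begin{lem}\label{Robin}
Every eigenvalue of $R_v$ is at least $\log r_v$. Hence every eigenvalue of the Gram matrix $(\langle\xi,\xi'\rangle)_{\xi,\xi'\in E}$ is at most $\sum_v\log(1/r_v)$.
\end{lem}

\begin{proof}
It suffices to treat an eigenvector $(\alpha_\xi)$ with $\sum\alpha_\xi=0$. Let $\varkappa$ be its eigenvalue and put $\phi=\sum\alpha_\xi g_v(\xi,\cdot)$. On $U_\xi$ we have $\phi=\alpha_\xi(\varkappa-\log|z|_v)+\psi_\xi$, where $\psi_\xi$ is harmonic and vanishes at $\xi$. We claim that $|\varkappa-\log\rho|$ is nonincreasing for $0<\rho<r_v$. This gives $\varkappa\geq\log r_v$.

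If $v$ is finite then $\psi_\xi=0$. By Lemma \ref{Min}, $\max|\alpha_\xi|\cdot|\varkappa-\log\rho|$ is the supremum of $|\phi|$ on $|z|_v\geq\rho$, and the claim follows. If $v$ is infinite then $\sum_\gamma\phi(\gamma y)^2$ is a subharmonic function of $1/z(y)\in\mathbb{C}$. So its mean on $|z|_v=\rho$ is nonincreasing in $\rho$. This mean is $\sum\alpha_\xi^2(\varkappa-\log\rho)^2$ plus the mean of $\sum\psi_\xi^2$. The second term is nondecreasing, which proves the claim. Finally, the Gram matrix is $-\sum_vR_v$.
\end{proof}

\begin{lem}[Eisenstein]\label{Eis}
Let the cover be given by $F\in\mathcal{O}_k[T,X]$, monic in $X$, with discriminant $\Delta(T)$. If $\Delta(\tau)\neq0$, there are splitting radii at $\tau$ with $\sum_v\log(1/r_v)\ll_Fh(\tau)+1$. For $\tau\in\Z$ and finite $v$ one can take $r_v=|\Delta(\tau)|_v^2$.
\end{lem}

\begin{proof}
Let $v$ be finite, let $F(\tau,\alpha)=0$ and put $a=F_X(\tau,\alpha)$. Let $\Lambda=1$ if $|\tau|_v\leq1$, and otherwise let $\Lambda$ be a fixed large power of $\tau$. The Taylor coefficients of $F$ at $(\tau,\alpha)$ are then bounded by $|\Lambda|_v$, and $|a|_v\geq|\Delta(\tau)|_v|\Lambda|_v^{1-\deg_XF}$. Substitute $X=\alpha+(a/\Lambda)X_1$ and $T=\tau+(a/\Lambda)^2T_1$. The equation becomes $X_1=\Phi(T_1,X_1)$, where $\Phi$ has integral coefficients and lies in the ideal $(T_1,X_1^2)$. So $X_1$ is an integral power series in $T_1$. At an infinite place, the distance from $\tau$ to the roots of $\Delta$ is $\gg|\Delta(\tau)|_v\max(1,|\tau|_v)^{-\deg\Delta}$. Now sum over $v$.
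\end{proof}

Lastly we use the quantitative weak Mordell-Weil theorem, which follows from a $2$-descent (see \cite{OoeTop,Remond}).

\begin{lem}\label{MW}
If an abelian variety $A/k$ has good reduction at the primes not dividing an integer $N_0\geq2$, then $\rank A(k)\ll_{k,\dim A}\log N_0$.
\end{lem}

\section{Method}\label{method}

As in the work of Kamienny \cite{Kamienny} and Merel \cite{Merel} on torsion points, we replace a point of degree $d$ by the sum of its conjugates, which lies in a Mordell-Weil group over the fixed field $k$. No quotient of rank zero is known for a general cover. Following Dem'janenko \cite{Demjanenko} and Manin \cite{Manin}, we instead produce more independent points than the rank allows. The main task is to show that the conjugates do not cancel. For this we combine the positivity behind Mumford's gap principle \cite{Mumford} with even tensor powers, as in Welch's bound for spherical codes \cite{Welch}. The matrices $R_v$ play the role of the Green's matrices of capacity theory \cite{Rumely}.

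In this section $F\in\mathcal{O}_k[T,X]$ is monic in $X$ and absolutely irreducible, and defines a Galois cover $T:Y\to\PP^1$ over $k$ with group $\Gamma\neq1$ and $k$-rational ramification points. Let $\Delta$ be its discriminant, and let $\Delta_0\in\Z[T]$ be a separable polynomial vanishing at the roots of $\Delta$. After translating $T$ by an integer, all complex roots of $\Delta_0$ lie in the disc $|T+q|<q/4$ for some integer $q\geq8$.

Let $Y_j$ be the cover defined by $F(T+j,X)$, and $\Gamma_j\cong\Gamma$ its group. For a finite set $\Sigma$ of positive multiples of $q$, let $C_\Sigma$ be the normalized fibre product of the $Y_j$, $j\in\Sigma$. The finite branch points of these covers are disjoint and the affine line is simply connected. So $C_\Sigma$ is geometrically connected, with group $\prod_{j\in\Sigma}\Gamma_j$. Let $N_\Sigma$ be the absolute value of the discriminant of $\prod_j\Delta_0(T+j)$, multiplied by a suitable multiple of $|\Gamma|$ depending only on $F$. At a prime not dividing $N_\Sigma$ the cover is tame, and is \'etale outside a divisor that is \'etale over the base. So $C_\Sigma$ has good reduction there by Abhyankar's lemma \cite[XIII, \S5]{SGA1}. Note that
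\begin{equation}\label{bad}
\log N_\Sigma\ll|\Sigma|^2\log\max\Sigma.
\end{equation}

Fix an algebraic number $t$. Call a pair $(\tau,\tau')$ of elements of $t+\Z$ \emph{linked} if $\Delta(\tau)\Delta(\tau')\neq0$ and $\Gal(\overline k/k(t))$ is not transitive on the pairs formed by a root of $F(\tau,X)$ and a root of $F(\tau',X)$. The aim of this section is the following criterion.

\begin{prop}\label{Main}
There is a constant $c_1\geq2$, and for every even $s\geq4$ a constant $c_2(s)$, with the following property. Let $t$ have degree $d$ over $k$, let $1\leq m\leq M$, and let $b\leq M$ be a positive multiple of $q$. Let $\cA$ be a set of $Q$ integers in $[0,2^M]$ such that, for each $a\in\cA$, at least $m$ of the pairs
$$\bigl(t+a+2ib,\ t+a+(2i+1)b\bigr),\qquad1\leq i\leq M,$$
are linked. If $(Qd)^{80}\leq m^s$, then $Q\leq c_2(s)(M/m)^sM^{c_1}$.
\end{prop}

It is essential that $c_1$ does not depend on $s$. Below, implied constants may depend on $k$, $F$ and $s$, but the exponents $c_1,c_3,c_4$ depend only on $k$ and $F$. Put
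$$\theta=m^{s/20}\geq(Qd)^4,\qquad H=M^5(h(t)+1),\qquad\rho_0=20M^2.$$
Let $\Sigma=\{2b,3b,\ldots,(2M+1)b\}$ and $C=C_\Sigma$, with jacobian $J$ and group $G$ of order $N=|\Gamma|^{2M}$. The finite branch points of $C$ satisfy $|T|_v\leq\rho_0/4$ at every infinite place.

We may assume that $Q>c_2(s)M^{c_1}$, with $c_1$ and $c_2(s)$ as large as we need. In particular $m\geq4$ and $\theta\geq2+\log8N$. Remove from $\cA$ those $a$ for which $t+a=0$, or $\Delta(t+a+j)=0$ for some $j\in\Sigma$, or the infinite places with $|t+a|_v<\rho_0$ have total weight greater than $1/2$. These are $O(M^2)$ elements, so at least half of $\cA$ remains. We keep the names $\cA$ and $Q$. Let $\cX$ be the set of all points of $C$ above the $k$-conjugates of the numbers $t+a$, $a\in\cA$.

Write $G=G_1\times\cdots\times G_M$ with $G_i=\Gamma_{2ib}\times\Gamma_{(2i+1)b}$. Let $V_i$ be the Euclidean space of real functions on $G_i$ with sum zero, on which $G$ acts by left translation, and let $V=\bigoplus V_i$. For $\nu\in\{s-2,s\}$ there is an orthogonal decomposition
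$$V^{\otimes\nu}=\bigoplus_IV_I,\qquad V_I=V_{i_1}\otimes\cdots\otimes V_{i_\nu},\qquad I=(i_1,\ldots,i_\nu).$$
The action on $V_I$ factors through the product $G_I$ of those $G_i$ whose index occurs in $I$. Let $C_I$ be the corresponding quotient of $C$. It has degree $|G_I|\ll1$ over $\PP^1$, and genus $\ll1$.

For $x\in\cX$ and $w\in V^{\otimes\nu}$ define the $G$-invariant vector
$$P(x,w)=N^{-1/2}\sum_{\gamma\in G}[\gamma x]\otimes\gamma w\ \in\ J(\overline k)\otimes V^{\otimes\nu}.$$
For the tensor product of the two inner products we have
\begin{equation}\label{pair}
\langle P(x,w),P(y,w')\rangle=\sum_{\gamma}\langle x,\gamma y\rangle\,(w\cdot\gamma w').
\end{equation}
The product of splitting radii for the $Y_j$ gives splitting radii for $C$. Since $h(t+a+j)=h(t)+O(M)$, Lemmas \ref{Robin} and \ref{Eis}, applied to the fibre through $x$, give
\begin{equation}\label{upper}
|P(x,w)|^2\ll H|w|^2.
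\end{equation}

From now on $E$, $g_v$ and $R_v$ refer to the fibre over $T=0$, and $E_I$, $g_v^I$, $R^I_v$ are the same objects for $C_I$. We take $r_v=\prod_{j\in\Sigma}|\Delta(j)|_v^2$ for finite $v$ and $r_v=1$ for infinite $v$. Then $\sum_v\log(1/r_v)\ll M^2$. Let $S$ consist of the infinite places and those dividing $N_\Sigma\prod_jN_{k/\Q}\Delta(j)$. By \eqref{bad} the total weight of $S$ is $O(M^3)$.

\begin{lem}\label{Small}
Put $B_v=0$ for $v\notin S$ and $B_v=cM^2$ for $v\in S$, with $c=c(s)$ large enough. Then $B_v\geq1+\log(1/r_v)$ for $v\in S$. For all $v$, all $I$, $\xi\in E_I$ and $y\notin E_I$,
$$|g^I_v(\xi,y)|\leq B_v+\log^+|1/T(y)|_v.$$
\end{lem}

\begin{proof}
The matrices $R^I_v-\log r_v$ are positive semidefinite by Lemma \ref{Robin}, and $\sum_vR_v^I$ is negative semidefinite. So the weighted sum of the traces of the $R_v^I-\log r_v$ is $O(M^2)$. These traces, and the $r_v$, depend only on the place of $k$ below $v$. The places above a given place of $k$ have total weight at least $1/[k:\Q]$. Hence $\log(1/r_v)$ and all entries of $R^I_v$ are $O(M^2)$. For $v\notin S$ they vanish, by good reduction.

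Let $\phi=g_v^I(\xi,\cdot)$. On $U_{\xi'}$ we have $\phi=\alpha\log|T|_v+\psi$, where $|\alpha|\leq1$ and $\psi$ is harmonic with central value $g^I_v(\xi,\xi')$. For finite $v$ the bound now follows from Lemma \ref{Min}, applied to $\pm\phi$. For infinite $v$ let $\Phi$ be the maximum of $|\phi|$ on $|T|_v\geq1$, so that $|\psi|\leq\Phi$. By \eqref{Poisson}, $|\phi|\leq\Phi/2+O(M^2)$ on $|T|_v=1/5$. By Lemma \ref{Min} this also bounds $\Phi$. So $\Phi\ll M^2$, and the bound follows.
\end{proof}

We now correct $g_v$ so that it becomes nonnegative. Put
$$H_v=B_v+\max_{x\in\cX}\log^+|1/T(x)|_v,\qquad L_v=\theta^{3/2}H_v,\qquad L=\sum_vL_v.$$
Then $\sum_vH_v\ll QdH\leq\theta^{1/4}H$, and so $L\ll\theta^2H$. Let $\bg_v(x)$ be the vector $(g_v(\xi,x))_{\xi\in E}$. If $H_v>0$, the eigenvalues of $L_v+R_v$ and of $L_v+R_v^I$ are at least $L_v/2$, and we put
$$c_v(x,y)=\bg_v(x)\cdot(L_v+R_v)^{-1}\bg_v(y).$$
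If $H_v=0$ we put $c_v=0$. In both cases let
$$p_v(x,y)=g_v(x,y)-c_v(x,y)+2L_v/N.$$
Thus $p_v(x,\cdot)$ is a N\'eron function of a divisor which, away from $E$, is just $x$.

\begin{lem}\label{Positive}
If $x\in\cX$ and $|T(y)|_v\geq\exp(-L_v)$, then $p_v(x,y)\geq0$.
\end{lem}

\begin{proof}
If $H_v=0$, then $v\notin S$ and neither point meets $E$ modulo $v$. So $p_v(x,y)$ is the intersection number of $x$ and $y$.

Let $H_v>0$. Put $\alpha=(L_v+R_v)^{-1}\bg_v(x)$, whose coordinates have sum zero, and
$$\phi=g_v(x,\cdot)-c_v(x,\cdot)=g_v(x,\cdot)-\sum_\xi\alpha_\xi g_v(\xi,\cdot).$$
On the part of $U_\xi$ where $|T|_v<\exp(-H_v)$ we have
$$\phi=(\alpha_\xi+1/N)\log|T|_v+\psi_\xi,$$
where $\psi_\xi$ is harmonic with central value $g_v(x,\xi)-(R_v\alpha)_\xi=L_v\alpha_\xi$. On the circle $|T|_v=\exp(-L_v)$ this gives
$$\phi=-L_v/N+\psi_\xi-\psi_\xi(\xi).$$
For finite $v$ the function $\psi_\xi$ is constant. Lemma \ref{Min}, with $\rho$ increasing to $\exp(-L_v)$, then gives $\phi(y)\geq-L_v/N$.

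For infinite $v$, let $-\Phi$ be the minimum of $\phi$ on these $N$ circles. Then $\Phi\geq L_v/N$, and $\phi\geq-\Phi$ outside the circles. On $|T|_v=\exp(-H_v)$, formula \eqref{orbit} gives
$$\sum_\gamma\phi(\gamma y)=-\log|1/T(x)-1/T(y)|_v\leq0,$$
because $H_v\geq1$ and $|1/T(x)|_v\leq\exp(H_v-1)$. So $|\phi|\leq N\Phi$ there. On each of these larger circles $\psi_\xi-\phi$ is constant, and the ratio of the two radii is $\exp(H_v-L_v)\leq1/(8N)$. By \eqref{Poisson}, $|\psi_\xi-\psi_\xi(\xi)|\leq\Phi/2$ on the smaller circles. Hence $\Phi\leq L_v/N+\Phi/2$, that is, $\Phi\leq2L_v/N$.
\end{proof}

For $x,y\in\cX$ and $\gamma y\neq x$ put $\mu_{x,y}(\gamma)=\sum_vp_v(x,\gamma y)\geq0$. By definition
\begin{equation}\label{split}
\langle x,\gamma y\rangle=-\mu_{x,y}(\gamma)-\sum_vc_v(x,\gamma y)+2L/N.
\end{equation}
If $T(x)\neq T(y)$, we may sum over $\gamma$ and use \eqref{orbit} to get
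\begin{equation}\label{mass}
\sum_\gamma\mu_{x,y}(\gamma)=2L\ll\theta^2H.
\end{equation}
Let $\overline w$ be the projection of $w\in V^{\otimes\nu}$ to the $G$-invariants, and put $\|w\|=|w|+\theta^2|\overline w|$.

\begin{lem}\label{Key}
For $x,y\in\cX$ and $w,w'\in V^{\otimes\nu}$,
\begin{equation}\label{error}
\sum_\gamma\Bigl(2L/N-\sum_vc_v(x,\gamma y)\Bigr)(w\cdot\gamma w')\ll H\theta^{-1}\|w\|\,\|w'\|.
\end{equation}
Consequently, if $T(x)\neq T(y)$,
\begin{equation}\label{key}
\langle P(x,w),P(y,w')\rangle=-\sum_\gamma\mu_{x,y}(\gamma)(w\cdot\gamma w')+O(H\theta^{-1}\|w\|\,\|w'\|).
\end{equation}
\end{lem}

\begin{proof}
The term $2L/N$ contributes $2L\,\overline w\cdot\overline{w'}\ll H\theta^{-2}\|w\|\,\|w'\|$. For the other term let $\pi:C\to C_I$ be the projection, with group $\Lambda=\ker(G\to G_I)$. The projection formula reads $g_v^I(\pi x,\pi y)=\sum_{\lambda\in\Lambda}g_v(x,\lambda y)$. It gives
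$$\sum_\lambda\bg_v(\lambda y)=\pi^*\bg_v^I(\pi y),\qquad R_v\pi^*=\pi^*R_v^I,\qquad\pi_*\bg_v(x)=\bg_v^I(\pi x).$$
So for $H_v>0$, Lemma \ref{Small} yields
$$\sum_{\lambda\in\Lambda}c_v(x,\lambda y)=\bg_v^I(\pi x)\cdot(L_v+R_v^I)^{-1}\bg_v^I(\pi y)\ll H_v^2/L_v=\theta^{-3/2}H_v.$$
The same holds with $\gamma y$ in place of $y$. The function $\gamma\mapsto w_I\cdot\gamma w'_I$ is constant on the $O(1)$ cosets of $\Lambda$. Hence the components in $V_I$ contribute $O(H\theta^{-1}|w_I||w_I'|)$. Summing over $I$ by Cauchy-Schwarz proves \eqref{error}. Then \eqref{key} follows from \eqref{pair} and \eqref{split}.
\end{proof}

The next lemma is where the ramification of $Y$ is used.

\begin{lem}\label{Ramified}
Let $x\in\cX$ and $0\neq u\in V$. Let $\cG$ be the set of $\gamma\in\bigcup_{j\in\Sigma}\Gamma_j$ with $\gamma u\neq u$. Then $\sum_{\gamma\in\cG}\mu_{x,x}(\gamma)\gg HM^{-c_3}$.
\end{lem}

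\begin{proof}
Fix $j$ such that $\Gamma_j$ does not fix $u$. We show that the sum is $\gg M^{-c_4}$, and also that it is at least $ch(t)-O(M^2)$ for some $c>0$. Together these give the lemma with $c_3=c_4+7$.

\emph{First bound.} Let $v$ be an infinite place with $|T(x)|_v\geq\rho_0$; such places have total weight at least $1/2$. The function $p=p_v(x,\cdot)$ is nonnegative and superharmonic on $|T|>1$, including the points over $\infty$. Let $\cD$ be the component of $\rho_0/4<|T|\leq\infty$ containing $x$. It is a unit disc whose coordinate is a root of $\rho_0/(4T)$ of order at most $|\Gamma|$. Let $\cD'\subset\cD$ be the part where $|T|\geq\rho_0/2$. Since $p$ dominates the Green function of $\cD$ with pole $x$, we have $p\gg1$ on $\cD'$.

Consider paths that go from $\rho_0\sqrt{-1}$ horizontally to $-q-j+\rho_0\sqrt{-1}$, descend to the disc $|T+q+j|\leq q/3$, follow a loop in that disc, and return the same way. We take the loops from a fixed finite set, translated by $-j$, that generates the fundamental group of the disc minus the branch points. The monodromies of these paths generate $\Gamma_j$. So one of them, lifted from $\cD'$, ends in $\gamma\cD'$ with $\gamma\in\cG$.

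Cover this path by a chain of $O(\log\rho_0)$ discs $D_1,D_2,\ldots$ with $D_{i+1}\subset3D_i$, where the concentric discs $4D_i$ avoid the branch points and the unit disc. We take the first and last discs to have centre $\rho_0\sqrt{-1}$ and radius $\rho_0/8$. A nonnegative superharmonic function on $4D_i$ which is at least $\alpha$ on $D_i$ is at least $\alpha\log(4/3)/\log4$ on $3D_i$. Lifting the chain, we get $p\gg M^{-c_4}$ on a subdisc of $\gamma\cD'$ of radius $\gg1$. The minimum principle in $\gamma\cD$ extends this to all of $\gamma\cD'$. So $p_v(x,\gamma x)\gg M^{-c_4}$, and we sum over $v$.

\emph{Second bound.} The inertia groups over finite points generate $\Gamma_j$. So some $\gamma\in\cG\cap\Gamma_j$ fixes a point $Z\in Y$ with $\beta=T(Z)\neq\infty$. Choose a local parameter $\varpi\in k(Y)$ at $Z$ that is an eigenfunction of $\gamma$. There are $0<\rho_v\leq1$ and $\gamma$-stable neighbourhoods $\cD_v$ of $Z$, mapped isomorphically by $\varpi$ onto $|\varpi|_v<\rho_v$, on which $|T-\beta|_v\leq|\varpi|_v/\rho_v$. For almost all $v$ we take $\rho_v=1$ and the residue disc. These choices depend only on $Y$, $Z$ and $\gamma$. The function $\lambda_v$ equal to $\log(\rho_v/|\varpi|_v)$ on $\cD_v$ and to $0$ elsewhere is a Weil function for the ample divisor $Z$. If $x_j\in Y$ is the $j$-th coordinate of $x$, it follows that
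$$\sum_v\lambda_v(x_j)\geq ch(t)-O(M).$$

By Lemma \ref{Eis}, the covers $Y_{j'}$ with $j'\neq j$ have common splitting radii $r'_v\leq|\beta-j|_v$ at $\beta-j$ with $\sum_v\log(1/r'_v)\ll M^2$. Suppose that $\lambda_v(x_j)>\log(1/r'_v)$. Then $x$ and $\gamma x$ lie in one disc of $C$, which maps isomorphically onto $|\varpi|_v<\rho_vr'_v$. On this disc $|T|_v\geq r_v$, so $p_v(x,\cdot)$ is nonnegative there and dominates the Green function of the disc. Since $|\varpi(\gamma x_j)|_v=|\varpi(x_j)|_v$, we get
$$p_v(x,\gamma x)\geq\lambda_v(x_j)-\log(1/r'_v)-\log^+|4|_v.$$
In the remaining case this is trivial, since $p_v(x,\gamma x)\geq0$. Summing over $v$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Main}]
For $a\in\cA$ choose $x_a\in C(\overline k)$ over $t+a$. Its decomposition group $\mathcal{H}_a\subset G$ over $k(t)$ does not map onto $G_i$ when the $i$-th pair is linked. For exactly $m$ such $i$, let $u_{a,i}\in V_i$ be the indicator function of the image minus its mean, scaled to have length $m^{-1/2}$. For the other $i$ put $u_{a,i}=0$. Then $u_a=\sum_iu_{a,i}$ is a unit vector. Put $w_a=u_a^{\otimes s}$, with components $w_{a,I}$. Exactly $m^s$ of these are nonzero, each of length $m^{-s/2}$, and all are fixed by $\mathcal{H}_a$.

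Let $\sigma$ run through representatives of the $d$ cosets of $\Gal(\overline k/k(t))$ in $\Gal(\overline k/k)$. For $w$ fixed by $\mathcal{H}_a$, the vector $P(x_a,w)$ is fixed by $\Gal(\overline k/k(t))$. Its trace is
$$D_a(w)=\sum_\sigma P(\sigma x_a,w)\ \in\ J(k)\otimes V^{\otimes\nu}.$$
Distinct numbers $t+a$ have distinct traces to $k$. So the $Qd$ points $\sigma x_a$ lie in distinct fibres, and \eqref{key} applies to any two of them.

If some index occurs exactly once in $I$, then $V_I$ has no invariants. Call the other $I$ \emph{degenerate}. A given set of $m$ indices supports $O(m^{\nu/2})$ degenerate tuples. So if $u\in V$ has at most $m$ nonzero components, each of length at most $m^{-1/2}$, then
\begin{equation}\label{moment}
|\overline{u^{\otimes\nu}}|\ll m^{-\nu/4},\qquad\|u^{\otimes\nu}\|\ll1.
\end{equation}

\emph{Step 1: the traces are large.} Put
$$\kappa(\gamma)=(u_a\cdot\gamma u_a)^{s-2}-(u_a\cdot\gamma u_a)^s.$$
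Then $\kappa\geq0$ and $\kappa(1)=0$. By \eqref{pair},
$$|D_a(w_a)|^2\geq|D_a(u_a^{\otimes s})|^2-|D_a(u_a^{\otimes(s-2)})|^2=-\sum_{\sigma,\sigma'}\sum_{\gamma\neq1}\langle\sigma x_a,\gamma\sigma'x_a\rangle\kappa(\gamma).$$
No point is paired with itself here. By \eqref{split}, \eqref{error} and \eqref{moment}, the right side equals
$$\sum_{\sigma,\sigma'}\sum_{\gamma\neq1}\mu_{\sigma x_a,\sigma'x_a}(\gamma)\kappa(\gamma)+O(d^2H/\theta).$$
The vectors $m^{1/2}u_{a,i}$ come from a fixed finite set. So if $\gamma$ lies in one $\Gamma_j$ and moves $u_a$, then $1/m\ll1-u_a\cdot\gamma u_a\leq2/m$, and $\kappa(\gamma)\gg1/M$. We keep only these $\gamma$ and the terms with $\sigma=\sigma'$, and apply Lemma \ref{Ramified}. Since $d^2/\theta\leq Q^{-4}$, the error term is negligible if $c_1\geq c_3+1$ and $c_2(s)$ is large. Thus
\begin{equation}\label{lower}
|D_a(w_a)|^2\gg dHM^{-c_3-1}.
\end{equation}

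\emph{Step 2: the traces are nearly orthogonal.} Consider the Gram matrices
$$\Pi_I(a,a')=\langle D_a(w_{a,I}),D_{a'}(w_{a',I})\rangle\qquad(a,a'\in\cA).$$
We claim that for each $a$,
\begin{equation}\label{HS}
m^s\sum_{a'}\sum_I\Pi_I(a,a')^2\ll d^2H^2.
\end{equation}
Fix $a$. Let $\mu_{a'}$ be the sum of the $\mu_{\sigma x_a,\sigma'x_{a'}}$ over all $\sigma,\sigma'$, omitting $\sigma=\sigma'$ when $a'=a$. Put
$$\beta_I(a')=\sum_\gamma\mu_{a'}(\gamma)(w_{a,I}\cdot\gamma w_{a',I}),\qquad\omega_{a'}=m^s\sum_I\beta_I(a')w_{a',I}.$$
Then
\begin{equation}\label{Xi}
\Xi:=m^s\sum_{a',I}\beta_I(a')^2=\sum_{a'}|\omega_{a'}|^2=\sum_{a',\gamma}\mu_{a'}(\gamma)(w_a\cdot\gamma\omega_{a'}).
\end{equation}
Expanding the tensor power shows that
$$\omega_{a'}=\sum_\gamma\mu_{a'}(\gamma)\,u(\gamma)^{\otimes s},\qquad u(\gamma)=\sum_im(u_{a,i}\cdot\gamma u_{a',i})\,u_{a',i}.$$
This has two consequences. First, $s$ is even and $\mu_{a'}\geq0$, so $\omega_{a'}\cdot\gamma\omega_{a''}\geq0$ for all $a',a'',\gamma$. Second, \eqref{moment} applies to $u(\gamma)$. With \eqref{mass} and $m^{s/4}=\theta^5$ it gives $\theta^2|\overline{\omega_{a'}}|\ll d^2H/\theta\leq H$. Hence
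$$\sum_{a'}\|\omega_{a'}\|\ll Q\,\Xi_1,\qquad\text{where }\Xi_1=\sqrt\Xi+H.$$

Let $D=\sum_{a'}D_{a'}(\omega_{a'})$ and expand $|D|^2$. We bound the diagonal terms by \eqref{upper}. In the other terms, the main term of \eqref{key} is at most zero. So
$$|D|^2\ll dH\Xi+d^2H\theta^{-1}Q^2\Xi_1^2\ll dH\Xi_1^2.$$
The same argument gives $|D_a(w_a)|^2\ll dH$. On the other hand \eqref{key}, \eqref{upper} and \eqref{Xi} give
$$\langle D_a(w_a),D\rangle=-\Xi+O(dH\sqrt\Xi)+O(d^2H\theta^{-1}Q\,\Xi_1).$$
By Cauchy-Schwarz, $\Xi\ll dH(\sqrt\Xi+H)$. Therefore $\Xi\ll d^2H^2$.

Now $\Pi_I(a,a')$ vanishes unless $w_{a,I}\neq0$. For the remaining $m^s$ tuples, \eqref{key} gives
$$\Pi_I(a,a')=-\beta_I(a')+O(d^2H\theta^{-1}\|w_{a,I}\|\,\|w_{a',I}\|),$$
with an additional term $O(dHm^{-s})$ from \eqref{upper} when $a'=a$. The product of the two norms is at most $m^{-s}$ if $I$ is not degenerate, and is $O(\theta^4m^{-s})$ for the $O(m^{s/2})$ degenerate $I$. So the left side of \eqref{HS} is
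$$\ll\Xi+d^2H^2+Qd^4H^2\theta^{-2}(1+\theta^8m^{-s/2})\ll d^2H^2.$$

\emph{Step 3: comparison with the rank.} The vectors $D_a(w_{a,I})$ lie in $(J(k)\otimes V_I)^G$. This space embeds in $J_I(k)\otimes V_I$, where $J_I$ is the jacobian of $C_I$. By Lemma \ref{MW} and \eqref{bad}, applied to $C_I$, the matrix $\Pi_I$ has rank $O(\log M)$. The square of the trace of a symmetric matrix is at most its rank times the sum of the squares of its entries. Apply this to the direct sum of the $M^s$ matrices $\Pi_I$. By \eqref{HS},
$$\Bigl(\sum_{a\in\cA}|D_a(w_a)|^2\Bigr)^2\ll M^s\log M\cdot Qd^2H^2m^{-s}.$$
With \eqref{lower} this gives $Q\ll(M/m)^sM^{2c_3+3}$. So $c_1=2c_3+3$ will do.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section implied constants depend only on $k$, $f$ and $\eps$.

\subsection{Reduction to a Galois cover}

The Galois closure of the cover defined by $f$ has a model $F$ as in Section \ref{method} over some finite extension $k'$ of $k$. Replacing $k$ and $K$ by $k'$ and $Kk'$ increases neither $d$ nor $e$, and translating $T$ by an integer only changes $t$. For all but finitely many $\tau$, if the Galois group of a field containing $k'(\tau)$ is transitive on the roots of $F(\tau,X)$, then $f(\tau,X)$ is irreducible of full degree over that field. So we may assume $f=F$.

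Let $\mathcal{B}$ be the set of $1\leq i\leq n$ such that $\Delta(t+i)\neq0$ and $F(t+i,X)$ is reducible over $K$. Write $|\mathcal{B}|=\delta n$ and suppose $\delta>0$. It is enough to prove that
\begin{equation}\label{goal}
n\ll(e/\delta)^Ad^\eps
\end{equation}
for a constant $A\geq1$, for then the theorem holds with $\eta=1/A$.

\subsection{Linked pairs}

Among any $e+1$ elements of $\mathcal{B}$ there are two, $i$ and $i'$, such that $(t+i,t+i')$ is linked. Indeed, let $W_i$ be the complex permutation representation of $\Gal(\overline k/k(t))$ on the roots of $F(t+i,X)$, modulo constants. For $i\in\mathcal{B}$ it has a nonzero vector fixed by $\Gal(\overline k/K)$. By Frobenius reciprocity it shares an irreducible constituent with the $e$-dimensional permutation representation attached to $K/k(t)$. So two of our $e+1$ representations share a constituent. They are self-dual, so their tensor product has a nonzero invariant. This says that the action on pairs of roots is not transitive.

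Put $l=\lceil4e/\delta\rceil$. We may assume $ql\leq\delta n/4$, since otherwise \eqref{goal} holds. Cut $\{1,\ldots,n\}$ into progressions with $l$ terms and difference $q$, leaving out fewer than $ql$ numbers. The progressions with at most $e$ elements of $\mathcal{B}$ contain at most $\delta n/4$ such elements in all. So at least $\delta n/(2l)$ progressions contain a linked pair. Put $\delta_1=\delta/(2l^2)$. Then there is a positive multiple $b\leq ql$ of $q$ such that $(t+i,t+i+b)$ is linked for at least $\delta_1n$ integers $1\leq i\leq n$.

\subsection{Choice of the parameters}

Take
$$M=\bigl\lceil c_5\,\delta_1^{-400}d^{\eps/(c_1+1)}\bigr\rceil,\qquad m=\lceil\delta_1M/4\rceil,$$
$$Q=\bigl\lceil(4/\delta_1)^sM^{c_1+1}\bigr\rceil,\qquad n_0=\lceil8Q/\delta_1\rceil,$$
where $c_5\geq4^{400}$. Then $M/m\leq4/\delta_1\leq M^{1/400}$. Hence $m^s\geq M^{s/2}$ and
$$(Qd)^{80}\leq M^{s/5+80(c_1+2)+80(c_1+1)/\eps}.$$
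Fix an even $s\geq4$, depending only on $c_1$ and $\eps$, for which this exponent is at most $s/2$. Then fix $c_5$ so large that $M>c_2(s)$, $b\leq M$ and $n_0\leq2^M$.

Suppose that $n\geq\max(n_0,2bM)$. There are at most $2n$ integers $a$ with $-2bM<a\leq n$. As $a$ runs through them and $1\leq i\leq M$, the pair $(t+a+2ib,\,t+a+(2i+1)b)$ is linked at least $\delta_1Mn$ times. The $a$ with fewer than $m$ linked pairs account for at most $\delta_1Mn/2$ of these. So at least $\delta_1n/2$ values of $a$ have $m$ or more linked pairs. The range of $a$ is covered by at most $3n/n_0$ intervals of $n_0$ integers, and one of them contains at least $\delta_1n_0/6\geq Q$ such values.

After translating $t$ by an integer, Proposition \ref{Main} applies to $Q$ of these values. It gives $Q\leq c_2(s)(4/\delta_1)^sM^{c_1}$, contrary to $M>c_2(s)$. Therefore
$$n<\max(n_0,2bM)\ll\delta_1^{-O(1)}d^\eps.$$
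Since $\delta_1\gg(\delta/e)^3$, this proves \eqref{goal} and Theorem \ref{T1}. \qed

\subsection{The corollaries}

For Corollary \ref{C1}, let $\alpha$ be a root of $P$. By Capelli's lemma, $P(g(X)+i)$ is irreducible over $\Q$ if and only if $g(X)+i-\alpha$ is irreducible over $\Q(\alpha)$. Apply Theorem \ref{T1} with $f=g(X)+T$, $t=-\alpha$ and $e=1$.

For Corollary \ref{C2}, take $k=\Q$, $\eps=1$ and $f=(T+1)X^\ell-T$. Over a field $K$ of degree $D=de$, Theorem \ref{T1} allows $O(Dn^{1-\eta})$ exceptions among any $n$ consecutive translates. Write the progression as $u(t+i)$, $1\leq i\leq n$, with $u\neq0$. If the terms with indices $i$ and $i+b$ are both $\ell$-th powers, then $f((t+i)/b,X)$ has a root in $K$ or has degree less than $\ell$. Treating each class of $i$ modulo $b$ separately, we see that this happens for $O(bDn^{1-\eta})$ values of $i$. If $n'\geq4$ terms are $\ell$-th powers, then at least $n'/4$ of the gaps between successive ones are at most $2n/n'$. Summing over $b\leq2n/n'$ gives $n'\ll(n/n')^2Dn^{1-\eta}$. So $n'\ll D^{1/3}n^{1-\eta/3}$, and the corollary follows on renaming $\eta$. \qed

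\end{document}
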